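# Optimal exponents for two-level concentration and for the convex distance on the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambale and Sinulis showed that, under a modified logarithmic Sobolev inequality, a function with sub-Gaussian gradient satisfies a two-level tail bound. We find the optimal such bound: at probability $e^{-r^2/2}$ we determine the largest possible deviation up to a factor $1+O(1/r)$, uniformly over the Gaussian, exponential and intermediate regimes. We also find the optimal leading constant for heavier gradient tails. It changes form exactly at the sub-Gaussian case. Finally, we show that the optimal exponent in Talagrand's convex distance inequality for random permutations is $1/4$, as for product measures. The best previous exponent was $1/16$.

## 1. Introduction

Let $(\Omega,\mu)$ be a probability space. A *difference operator* assigns a measurable function $\Gamma(f)\ge0$ to each $f$ in a class $\mathcal A$ of bounded measurable functions. We require that $af+b\in\mathcal A$ and $\Gamma(af+b)=a\Gamma(f)$ for $a\ge0$, $b\in\mathbb R$. In Theorems 1 and 2 we assume the modified logarithmic Sobolev inequality of Bobkov and Götze [BG]:
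$$\operatorname{Ent}_\mu(e^f)\le \frac\rho2\,\mathbb E\,\Gamma(f)^2e^f\qquad(f\in\mathcal A).\tag{1}$$

### Known results

Suppose that $f\in\mathcal A$ and that, for some $c,K>0$ and $C\ge1$,
$$\Gamma(f)\le g,\qquad \mu(g\ge c+t)\le Ce^{-t^2/(2K^2)}\quad(t\ge0).\tag{2}$$
The main theorem of Sambale and Sinulis [SS1, Theorem 1.1] states that
$$\mu(f-\mathbb Ef\ge t)\le\frac{4C}3\exp\Big(-\frac18\min\Big\{\frac{t^2}{\rho c^2},\frac t{\sqrt\rho K}\Big\}\Big).\tag{3}$$

Adamczak, Polaczyk and Strzelecki [APS] later derived moment estimates of Aida–Stroock type [AS] from modified log-Sobolev inequalities for Dirichlet forms and similar bilinear forms. These give multilevel tail bounds up to constant factors in the exponent. They use the bilinear structure and do not identify the optimal tail exponent.

The second subject of [SS1] is the convex distance
$$d_T(\omega,A)=\max_{\alpha\ge0,\ |\alpha|_2\le1}\ \min_{\omega'\in A}\ \sum_i\alpha_i\mathbf 1_{\omega_i\ne\omega'_i}.$$
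Talagrand [T] proved that $\mathbb P(A)\,\mathbb E\,e^{\kappa d_T(\cdot,A)^2}\le1$ with $\kappa=1/4$ for product measures, and with $\kappa=1/16$ for the uniform measure $\pi$ on $S_n$. The entropy method gives $1/144$ on $S_n$ and on multislices [SS1, SS2]. Samson's transport inequalities [S1] give $1/16$ on both. To my knowledge, $1/16$ has not been improved for $S_n$. (For slices of the cube, see also [S2].)

### New results

**Theorem 1.** Assume (1) and (2), and put $\gamma=\sqrt{2+2\log C}$.

(a) For every $r\ge0$,
$$\mu\Big(f-\mathbb Ef\ge\sqrt\rho\,\big[(c+\gamma K)r+\tfrac12Kr^2\big]\Big)\le e^{-r^2/2}.\tag{4}$$

(b) For all $\rho,c,K>0$ and $r\ge4$, there is an example with $C=1$ in which
$$\mu\Big(f-\mathbb Ef\ge\big(1-\tfrac4r\big)\sqrt\rho\,\big[cr+\tfrac12Kr^2\big]\Big)\ge e^{-r^2/2}.$$

The threshold in (4) is at most $(1+2\gamma/r)\sqrt\rho\,[cr+Kr^2/2]$, so the two parts match uniformly in $\rho,c,K$. Inequality (4) implies (3) for all parameter values (Section 3). It also implies
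$$\mu(f-\mathbb Ef\ge t)\le\exp\Big(-\frac{t^2}{2\rho(c+\gamma K)^2+2\sqrt\rho Kt}\Big).$$
Thus the constant $1/8$ in (3) becomes $1/2$ in the Gaussian regime and $1$ in the exponential regime. If $-f\in\mathcal A$ and $\Gamma(-f)\le g$, the same bounds hold for the lower tail.

For heavier gradient tails we use the truncation property
$$f\wedge M\in\mathcal A,\qquad\Gamma(f\wedge M)\le\Gamma(f)\qquad(f\in\mathcal A,\ M\in\mathbb R).\tag{T}$$
All the concrete operators in [SS1] have this property, because $u\mapsto u\wedge M$ is nondecreasing and 1-Lipschitz. Put
$$\kappa_\beta=\max\Big\{\frac1{1+\beta},\frac12\Big\}.$$

**Theorem 2.** Assume (1). Let $Z\ge0$ satisfy $\mu(Z>z)\le Ce^{-z^2/2}$ for $z\ge0$, where $C\ge1$.

(a) Suppose that $\Gamma(f)\le\sum_jK_jZ^{\beta_j}$, a finite sum with $K_j,\beta_j\ge0$. If some $\beta_j>1$, assume (T). Then for $r\ge1$,
$$\mu\Big(f-\mathbb Ef>\sqrt\rho\sum_jK_j\big(\kappa_{\beta_j}r^{1+\beta_j}+B_jr^{\beta_j}\big)\Big)\le e^{-r^2/2},$$
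where $B_j$ depends only on $\beta_j$ and $C$.

(b) The constant $\kappa_\beta$ is optimal. Let $\beta>0$ and $\kappa<\kappa_\beta$. For all large $r$ there is an example satisfying (T), with $\rho=C=1$ and $\Gamma(f)\le1+Z^\beta$, such that $\mu(f-\mathbb Ef\ge\kappa r^{1+\beta})\ge e^{-r^2/2}$.

(c) Property (T) cannot be dropped. For every $\beta>1$ and $t\ge1$ there is an example with $\rho=C=1$ and $\Gamma(f)\le1+Z^\beta$ such that $\mu(f-\mathbb Ef\ge t/2)\ge1/(12t^2)$.

Gaussian examples suggest the constant $1/(1+\beta)$. The theorem shows that this is correct exactly when $\beta\le1$.

Call $f:S_n\to\mathbb R$ an *$L$-configuration function* if for each $\sigma$ there is $\alpha(\sigma)\in[0,\infty)^n$ with $|\alpha(\sigma)|_2\le L$ and
$$f(\sigma)-f(\tau)\le\sum_i\alpha_i(\sigma)\mathbf 1_{\sigma(i)\ne\tau(i)}\qquad(\tau\in S_n).$$
For such functions, [S1] gives $\log\mathbb E_\pi e^{\pm(f-\mathbb E_\pi f)}\le2L^2$.

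**Theorem 3.** (a) For every $n$, every $L\ge1$ and every $L$-configuration function $f$ on $S_n$,
$$\log\mathbb E_\pi e^{\pm(f-\mathbb E_\pi f)}\le\tfrac12L^2+5L^{3/2}.$$

(b) For every $n$, every nonempty $A\subseteq S_n$ and every $t\ge0$,
$$\pi(A)\,\pi\big(d_T(\cdot,A)\ge t\big)\le\exp\big(-\tfrac14t^2+4t^{3/2}\big).\tag{5}$$
Hence for each $0<\kappa<1/4$ there is a constant $C_\kappa$, independent of $n$ and $A$, with
$$\pi(A)\,\mathbb E_\pi e^{\kappa d_T(\cdot,A)^2}\le C_\kappa.\tag{6}$$
One may replace $C_\kappa$ by $1$ when $\pi(A)$ is below a positive threshold depending only on $\kappa$. The same statements hold on every multislice, that is, on the set of rearrangements of a fixed word with the uniform measure.

(c) For $\kappa>1/4$, no constant $C_\kappa$ makes (6) true for all $n$ and $A$.

Because of its lower-order term, (5) improves on Talagrand's bound $e^{-t^2/16}$ only beyond an absolute threshold ($t\ge456$ suffices). We do not determine the best $\kappa$ for which $C_\kappa=1$ works for all sets.

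## 2. Herbst's argument in the entropy radius

Write $D(\nu\|\mu)$ for relative entropy. For $g\ge0$, $s\ge0$ and $r\in[0,\infty]$, define
$$V_g(s,r)=\sup\Big\{\|g\|_{L^2(\nu)}:\ D(\nu\|\mu)\le\frac{s^2}2,\ \ \frac{d\nu}{d\mu}\le e^{r^2/2}\Big\},$$
where $\nu$ ranges over probability measures. This is nondecreasing in $s$.

The next lemma is Herbst's argument with the square root of the entropy as its parameter. That parameter also plays a role in the work of Otto and Villani [OV].

**Lemma 4.** Assume (1), and let $f\in\mathcal A$, $\Gamma(f)\le g$ and $r\ge0$. Then
$$\mu\Big(f-\mathbb Ef>\sqrt\rho\int_0^rV_g(s,\infty)\,ds\Big)\le e^{-r^2/2}.$$
Under (T), $V_g(s,\infty)$ may be replaced by $V_g(s,r)$.

*Proof.* It suffices to show that every $M$ with $\mu(f\ge M)\ge e^{-r^2/2}$ satisfies
$$M\le\mathbb Ef+\sqrt\rho\int_0^rV_g(s,\infty)\,ds.\tag{7}$$
We may assume that $M>\mathbb Ef$, so $f$ is not almost surely constant.

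For $\lambda\ge0$ let $\psi(\lambda)=\log\mathbb Ee^{\lambda f}$ and $d\mu_\lambda=e^{\lambda f-\psi(\lambda)}d\mu$. Define $s(\lambda)\ge0$ by
$$\tfrac12s(\lambda)^2=D(\mu_\lambda\|\mu)=\lambda\psi'(\lambda)-\psi(\lambda).$$
Then $s$ is continuous, $s(0)=0$, and $ss'=\lambda\psi''>0$ for $\lambda>0$. Applied to $\lambda f$, inequality (1) gives $s(\lambda)\le\sqrt\rho\,\lambda\|g\|_{L^2(\mu_\lambda)}$. Therefore
$$\psi''=\frac{ss'}\lambda\le\sqrt\rho\,\|g\|_{L^2(\mu_\lambda)}\,s'\le\sqrt\rho\,V_g(s,\infty)\,s'.$$
Integrating,
$$\psi'(\lambda)\le\mathbb Ef+\sqrt\rho\int_0^{s(\lambda)}V_g(u,\infty)\,du.$$

The assumption on $M$ gives $\psi(\lambda)\ge\lambda M-r^2/2$. Hence $s(\lambda)\le r$ whenever $\psi'(\lambda)\le M$. The function $\psi'$ increases continuously from $\mathbb Ef$ towards $\operatorname{ess\,sup}f\ge M$. Letting $\psi'(\lambda)\uparrow M$ proves (7).

Under (T), apply the same argument to $f\wedge M$, whose mean is at most $\mathbb Ef$. Its tilted measures have density at most $e^{\lambda M-\psi(\lambda)}\le e^{r^2/2}$, so $V_g(s,r)$ may be used throughout. ∎

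**Lemma 5.** Let $Z\ge0$ satisfy $\mu(Z>z)\le Ce^{-z^2/2}$ for $z\ge0$. If $D(\nu\|\mu)\le s^2/2$, then $\|Z\|_{L^2(\nu)}\le s+\gamma$.

*Proof.* The variable $W=Z^2/2-\log C$ is stochastically dominated by a standard exponential variable. So for $0<\theta<1$,
$$\log\mathbb Ee^{\theta W}\le-\log(1-\theta)\le\frac\theta{1-\theta}.$$
The entropy inequality $\theta\,\mathbb E_\nu W\le D(\nu\|\mu)+\log\mathbb Ee^{\theta W}$ now gives
$$\mathbb E_\nu Z^2\le2\log C+\inf_{0<\theta<1}\Big(\frac{s^2}\theta+\frac2{1-\theta}\Big)=2\log C+(s+\sqrt2)^2\le(s+\gamma)^2.\qquad∎$$

## 3. Proof of Theorem 1

**(a)** Apply Lemma 5 to $Z=(g-c)_+/K$. Since $g\le c+KZ$, we get $V_g(s,\infty)\le c+K(s+\gamma)$. Lemma 4 gives (4) with "$>$" in the event. The threshold is strictly increasing in $r$, so letting $r'\uparrow r$ gives (4) as stated.

**(b)** Let $\mu$ be the standard Gaussian measure on $\mathbb R$. On bounded Lipschitz functions put $\Gamma(h)=|h'|/\sqrt\rho$. Then (1) is Gross's inequality [G]. Set
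$$y=\min(x_+,r-2),\qquad f(x)=\sqrt\rho\,(cy+Ky^2/2),\qquad g(x)=c+Kx_+.$$
Condition (2) holds with $C=1$, and $\mathbb Ef\le\sqrt\rho\,(c+K)$. On $\{x\ge r-2\}$,
$$\frac{f-\mathbb Ef}{\sqrt\rho}\ge c(r-3)+K\Big(\frac{r^2}2-2r+1\Big)\ge\Big(1-\frac4r\Big)\Big(cr+\frac{Kr^2}2\Big).$$
This event has probability at least $(2\pi)^{-1/2}e^{-(r-1)^2/2}\ge e^{-r^2/2}$. ∎

**Comparison with (3).** By scaling, take $\rho=1$. Put $x=\min\{t^2/c^2,t/K\}$, so that $c\le t/\sqrt x$ and $K\le t/x$. The threshold in (4) is then at most
$$t\Big(\frac r{\sqrt x}+\frac{\gamma r}x+\frac{r^2}{2x}\Big).\tag{8}$$
If the right side of (3) is less than $1$, write it as $e^{-r^2/2}$. Then $x=4r^2+8\log(4C/3)\ge4r^2+\gamma^2$, so (8) is at most $t(\frac12+\frac14+\frac18)<t$. Thus (4) implies (3).

One can also keep the form of (3) and allow any prefactor depending only on $C$. The supremum of the constants $\kappa$ that can replace $1/8$ is then $2-\sqrt3$, the root of $\sqrt{2\kappa}+\kappa=1$. Indeed, for smaller $\kappa$ and $r=\sqrt{2\kappa x}$, the quantity (8) is at most $t$ once $x\ge x_0(\kappa,C)$. For $\kappa>\kappa'>2-\sqrt3$, apply part (b) with $K=1$, $c=\sqrt x$, $t=x$ and $r=\sqrt{2\kappa'x}$. For large $x$ this gives a tail probability of at least $e^{-\kappa'x}$.

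## 4. Proof of Theorem 2

**(a)** By Lemma 4 and Minkowski's inequality, we may treat each power $Z^\beta$ separately.

For $\beta\le1$, Lemma 5 and Jensen's inequality give $V_{Z^\beta}(s,\infty)\le(s+\gamma)^\beta$. For $r\ge1$,
$$\int_0^r(s+\gamma)^\beta ds\le\frac{r^{1+\beta}}{1+\beta}+\gamma(1+\gamma)^\beta r^\beta.$$

For $\beta>1$, use the pointwise bound $Z^\beta\le r^{\beta-1}Z+(Z^\beta-r^\beta)_+$. For $r\ge1$ and $y\ge0$,
$$\mu(Z>r+y)\le Ce^{-r^2/2}e^{-y},\qquad(r+y)^\beta-r^\beta\le\beta r^{\beta-1}(1+y)^\beta.$$
Hence, if $d\nu/d\mu\le e^{r^2/2}$,
$$\mathbb E_\nu(Z^\beta-r^\beta)_+^2\le C\int_0^\infty\big((r+y)^\beta-r^\beta\big)^2e^{-y}dy\le b^2r^{2\beta-2},$$
where $b$ depends only on $\beta$ and $C$. By Lemma 5, $V_{Z^\beta}(s,r)\le r^{\beta-1}(s+\gamma+b)$. The integral of this over $[0,r]$ is $\frac12r^{1+\beta}+(\gamma+b)r^\beta$.

**(b)** For $\beta\le1$, use the Gaussian example of Section 3 with $Z=x_+$ and $f=y^{1+\beta}/(1+\beta)$. The mean of $f$ is bounded in $r$, and $f=(r-2)^{1+\beta}/(1+\beta)$ with probability at least $e^{-r^2/2}$.

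Now let $\beta>1$. Fix $0<\theta<1$ and put $x=r^2/2$ and $M=\theta r^{1+\beta}/2$. On $\Omega=\{0,1\}$ set
$$\mu(1)=e^{-x},\qquad f=M\mathbf 1_{\{1\}},\qquad Z=r\mathbf 1_{\{1\}},\qquad g=1+Z^\beta.$$
Define $\Gamma(\lambda f+b)=|\lambda|g$ for $\lambda,b\in\mathbb R$. This defines $\Gamma$ on all functions on $\Omega$. Property (T) holds, and $Z$ has the required tail with $C=1$.

To check (1), let $\chi(y)=ye^y-e^y+1$. We have $\operatorname{Ent}_\mu(e^{\lambda f})\le\mathbb E\chi(\lambda f)$. Also $\chi(y)\le\frac12y^2e^{y_+}$ for all $y$, and $\chi(y)\le ye^y$ for $y\ge0$. We claim that for large $r$ and all real $\lambda$,
$$e^{-x}\chi(\lambda M)\le\frac{\lambda^2}2\Big(\frac14+r^{2\beta}e^{\lambda M-x}\Big).\tag{9}$$
Put $y=\lambda M$. If $y\ge\theta^2x$, then $\frac12\lambda^2r^{2\beta}=y^2/(\theta^2x)\ge y$, and (9) follows from $\chi(y)\le ye^y$. If $y<\theta^2x$, the left side is at most $\frac12\lambda^2M^2e^{-(1-\theta^2)x}$, which is at most $\lambda^2/8$ for large $r$.

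Since $\mu(0)\ge1/2$ for large $r$, (9) gives (1) with $\rho=1$. Finally, $\mathbb Ef\to0$ as $r\to\infty$, while $f=\theta r^{1+\beta}/2$ with probability $e^{-r^2/2}$. Choose $\theta>2\kappa$.

**(c)** Add to the last example a third point $*$ of mass $1/(12t^2)$, taken from the point $0$. Set $f(*)=t$ and $Z(*)=0$. Let $\mathcal A=\{\lambda f+b:\lambda,b\in\mathbb R\}$, with $\Gamma(\lambda f+b)=|\lambda|g$ as before.

Since $\beta>1$, we have $M\ge(1+x)t$ for large $r$. Then $\lambda t>1$ implies $\lambda t\le\lambda M-x$. So for all real $\lambda$,
$$\mu(*)\,\chi(\lambda t)\le\frac{\lambda^2}{24}e^{\lambda_+t}\le\frac{\lambda^2}8\big(1+e^{\lambda M-x}\big).$$
Adding (9), and using $\mu(0)\ge1/2$, we obtain
$$\operatorname{Ent}_\mu(e^{\lambda f})\le\frac{\lambda^2}2\Big(\frac12+\big(r^{2\beta}+\tfrac14\big)e^{\lambda M-x}\Big)\le\frac{\lambda^2}2\,\mathbb E\,g^2e^{\lambda f}.$$
Thus (1) holds with $\rho=1$. For large $r$ we also have $\mathbb Ef=1/(12t)+Me^{-x}\le t/2$, so $f(*)-\mathbb Ef\ge t/2$. ∎

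## 5. Proof of Theorem 3

We compare two laws on $S_n$ one entry at a time, in a dual form of Marton's coupling argument [M]. The usual obstacle is that changing one entry of a permutation forces a second change. We avoid it by leaving a multiple of $\sqrt n$ rows and columns unmatched. This costs an amount independent of $n$, and it makes the location of one more unmatched row and column almost irrelevant.

A *matching* is a set of cells of $[n]^2$ in distinct rows and distinct columns. We identify a permutation with its graph. For a vector $w$ indexed by cells, write $w(T)=\sum_{z\in T}w_z$. On an $m\times m$ board, $\langle\cdot\rangle$ denotes the average over the $m^2$ cells.

We use one external result, the spectral gap of random transpositions [DS]. For $\zeta$ uniform on $S_m$, any $u:S_m\to\mathbb R$, and $\tau_{ij}$ the transposition of $i$ and $j$,
$$\operatorname{Var}u(\zeta)\le\frac1m\sum_{i<j}\mathbb E\big(u(\zeta)-u(\zeta\tau_{ij})\big)_+^2.\tag{10}$$

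### 5.1 Unmatched rows and columns

**Lemma 6.** Let $1\le d\le m$. On matchings of size $m-d$ in an $m\times m$ board, let
$$\phi(T)=\max_l\{c_l+w_l(T)\},$$
a finite maximum with $w_l\ge0$ and $|w_l|_2\le L$. For a cell $z$, let $T_z$ be uniform among those matchings that avoid the row and column of $z$, and put $G_z=\mathbb E\phi(T_z)$. If the matrix $h$ has zero row sums and zero column sums, then
$$|\langle hG\rangle|\le\frac{2L}d\,\langle h^2\rangle^{1/2}.$$

*Proof.* The case $m=1$ is trivial, so let $m\ge2$. Let $T$ be a uniform matching of size $m-d$. Its sets $I$ and $J$ of unmatched rows and columns are independent uniform $d$-subsets. Each cell lies in $I\times J$ with probability $d^2/m^2$. Therefore
$$\langle hG\rangle=\mathbb E[\phi(T)W],\qquad W=d^{-2}\sum_{z\in I\times J}h_z.$$
We have
$$\mathbb P(i,i'\in I)=\frac{d(d-1)}{m(m-1)}+\frac{d(m-d)}{m(m-1)}\mathbf 1_{i=i'},$$
and likewise for $J$. Since the row and column sums of $h$ vanish, $\mathbb EW=0$ and
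$$\mathbb EW^2=d^{-4}\Big(\frac{d(m-d)}{m(m-1)}\Big)^2\sum_zh_z^2\le\frac{\langle h^2\rangle}{d^2}.$$

By Cauchy–Schwarz, it remains to show that $\operatorname{Var}\phi(T)\le4L^2$. Write $T=\{(\xi(i),\zeta(i)):i\le m-d\}$ with $\xi,\zeta$ independent and uniform on $S_m$. Let $l$ attain the maximum at $T$. Let $y_i$ be the $w_l$-weight of $(\xi(i),\zeta(i))$ for $i\le m-d$, and let $y_i=0$ otherwise.

Since $w_l\ge0$, exchanging $\zeta(i)$ and $\zeta(j)$ decreases $\phi$ by at most $y_i+y_j$. Also $\frac1m\sum_{i<j}(y_i+y_j)^2\le2L^2$. By (10), the variance in $\zeta$ for fixed $\xi$ is at most $2L^2$. The same holds with $\xi$ and $\zeta$ interchanged. Subadditivity of variance for product measures gives the claim. ∎

### 5.2 A comparison inequality

Let $f$ be an $L$-configuration function. For $l\in S_n$, let $a_l$ give weight $\alpha_i(l)$ to the cell $(i,l(i))$ and weight $0$ to all other cells. Put $b_l=f(l)-\sum_i\alpha_i(l)$. Then
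$$f(\sigma)=\max_l\{b_l+a_l(\sigma)\},\qquad a_l\ge0,\quad|a_l|_2\le L.$$

For a number $a\ge0$, put $\overline a=\min(a,1)$ and $\underline a=\overline a-\overline a^2/2$. Then
$$0\le\underline a\le\overline a\le a,\qquad\underline a\ge a-\frac{a^2}2,\qquad\underline a\le(1-t)\overline a+\frac{t^2}2\quad(0\le t\le1).\tag{11}$$
Apply these operations to each entry of $a_l$, and define on all matchings
$$\overline f(T)=\max_l\{b_l+\overline a_l(T)\},\qquad\underline f(T)=\max_l\{b_l+\underline a_l(T)\}.$$
Both functions are nondecreasing under inclusion. On $S_n$ they change by at most $2$ under a transposition, and
$$f-L^2/2\le\underline f\le\overline f\le f.\tag{12}$$

**Proposition 7.** Let $\nu$ be a probability measure on $S_n$ such that $\nu(\sigma)\le e^2\nu(\sigma')$ whenever $\sigma$ and $\sigma'$ differ by a transposition. Put $H=D(\nu\|\pi)$. For every $q>0$,
$$\max\big\{\mathbb E_\nu\underline f-\mathbb E_\pi\overline f,\ \ \mathbb E_\pi\underline f-\mathbb E_\nu\overline f\big\}\le H+qL+\frac{2L\sqrt{5H}}q.$$

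*Proof.* Let $k=\min(n,\lfloor q\sqrt n\rfloor)$ and $N=n-k$.

**Step 1: revealing cells.** Sample $X\sim\nu$ and list its cells in uniformly random order $z_1,\dots,z_n$. Put $R_j=\{z_1,\dots,z_j\}$.

Given the first $j$ cells, the unused rows and columns form an $m\times m$ board, where $m=n-j$. On this board the matrix $P_z=\nu(z\in X\mid R_j\subseteq X)$ is doubly stochastic. Put $h=mP-1$, which has zero row and column sums. The next cell has density $1+h$ with respect to the uniform law on the board, and under $\pi$ it would be uniform.

Let
$$\varphi(y)=(1+y)\log(1+y)-y=y^2\int_0^1\frac{1-s}{1+sy}\,ds,\qquad H_j=\langle\varphi(h)\rangle.$$
The chain rule for relative entropy gives $\sum_{j<n}\mathbb EH_j=H$.

Exchanging two unused columns shows that $P_z\le e^2P_{z'}$ for cells $z,z'$ in the same row. Hence $1+h\le e^2$. The function $\varphi(y)/y^2$ is decreasing, and at $y=e^2-1$ it equals $(e^2+1)/(e^2-1)^2>1/5$. Together with the integral formula, this gives
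$$h^2\le5\varphi(h),\qquad\frac{h_+^2}{2(1+h)}\le\varphi(h),\qquad\frac{h_-^2}2\le\varphi(h).\tag{13}$$

**Step 2: interpolation.** Given $R_j$ with $j\le N$, let $U_j$ be a uniform matching of size $N-j$ on the unused board. Define
$$\Psi_j=\mathbb E\max_l\{b_l+u_l(R_j)+v_l(U_j)\}.$$
We use two choices of weights: $(u,v)=(\underline a,\overline a)$ in Case A, and $(u,v)=(\overline a,\underline a)$ in Case B.

Fix $j<N$ and condition on $R_j$. For a cell $z$ of the board, let $T_z$ be a uniform matching of size $N-j-1$ on the board that avoids the row and column of $z$. Put
$$G_z=\mathbb E\big[\max_l\{b_l+u_l(R_j)+v_l(T_z)\}\ \big|\ R_j\big].$$
Define $\overline G_z$ and $\underline G_z$ in the same way, adding $\overline a_{l,z}$ or $\underline a_{l,z}$, respectively, inside the maximum. By (11),
$$G_z\le\overline G_z,\qquad\underline G_z\le(1-t)\overline G_z+tG_z+t^2/2\quad(0\le t\le1).$$
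It follows that for all $p,p'>0$,
$$p\,\underline G_z-p'\,\overline G_z\le(p-p')G_z+\frac{(p-p')_+^2}{2p}.\tag{14}$$
Indeed, take $t=1-p'/p$ if $p>p'$. Otherwise take $t=0$ and use $G_z\le\overline G_z$.

The matching $U_j$ has the law of $\{z\}\cup T_z$ with $z$ uniform on the board. The pair $(R_{j+1},U_{j+1})$ has the law of $(R_j\cup\{z\},T_z)$ with $z$ of density $1+h$. So (13) and (14) give
$$\begin{aligned}
\text{Case A:}\quad&\Psi_{j+1}-\Psi_j=\mathbb E\big\langle(1+h)\underline G-\overline G\big\rangle\le\mathbb E\big[H_j+\langle hG\rangle\big],\\
\text{Case B:}\quad&\Psi_j-\Psi_{j+1}=\mathbb E\big\langle\underline G-(1+h)\overline G\big\rangle\le\mathbb E\big[H_j-\langle hG\rangle\big].
\end{aligned}$$

Lemma 6 applies with $d=m-(N-j-1)=k+1$. Since $N>0$, we have $d>q\sqrt n$. By (13),
$$|\langle hG\rangle|\le\frac{2L\sqrt{5H_j}}{q\sqrt n}.$$
By Cauchy–Schwarz, $\sum_{j<N}\mathbb E\sqrt{H_j}\le\sqrt{nH}$. Summing over $j$, we find that $\Psi_N-\Psi_0$ in Case A, and $\Psi_0-\Psi_N$ in Case B, are at most
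$$H+\frac{2L\sqrt{5H}}q.$$
This is also trivially true when $N=0$.

**Step 3: the endpoints.** Fix $\sigma\in S_n$ and let $l$ attain the maximum defining $\underline f(\sigma)$. Deleting $k$ uniformly chosen cells of $\sigma$ lowers $\underline f$, in expectation, by at most
$$\frac kn\,\underline a_l(\sigma)\le\frac kn\sqrt n\,L\le qL.$$
The matchings $R_N$ and $U_0$ arise by this deletion from $\nu$ and $\pi$, respectively. Using also the monotonicity of $\overline f$, we get
$$\begin{aligned}
\text{Case A:}\quad&\Psi_N\ge\mathbb E_\nu\underline f-qL,&&\Psi_0\le\mathbb E_\pi\overline f,\\
\text{Case B:}\quad&\Psi_0\ge\mathbb E_\pi\underline f-qL,&&\Psi_N\le\mathbb E_\nu\overline f.
\end{aligned}$$
Together with Step 2, this proves the proposition. ∎

### 5.3 Conclusion

**Proof of (a).** Let $\eta>0$, $F=(1+\eta)f$ and $L'=(1+\eta)L$. Apply Proposition 7 to $F$. Its right side is at most $(1+\eta)H+\Delta$, where
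$$\Delta=qL'+\frac{5L'^2}{\eta q^2}.$$

The measures $\nu\propto e^{\underline F/(1+\eta)}\pi$ and $\nu\propto e^{-\overline F/(1+\eta)}\pi$ both satisfy the hypothesis of the proposition. For $\nu\propto e^w\pi$ we have $\log\mathbb E_\pi e^w=\mathbb E_\nu w-D(\nu\|\pi)$. Hence
$$(1+\eta)\log\mathbb E_\pi e^{\underline F/(1+\eta)}\le\mathbb E_\pi\overline F+\Delta,\qquad(1+\eta)\log\mathbb E_\pi e^{-\overline F/(1+\eta)}\le-\mathbb E_\pi\underline F+\Delta.$$
By (12) applied to $F$,
$$\log\mathbb E_\pi e^{\pm(f-\mathbb E_\pi f)}\le\frac{L'^2/2+\Delta}{1+\eta}=\frac{(1+\eta)L^2}2+qL+\frac{5(1+\eta)L^2}{\eta q^2}.$$
Take $\eta=L^{-1/2}$ and $q=2L^{1/2}$. The right side becomes $\frac12L^2+\frac{15}4L^{3/2}+\frac54L$, which is at most $\frac12L^2+5L^{3/2}$ for $L\ge1$.

**Proof of (b).** The function $f=d_T(\cdot,A)$ vanishes on $A$. It is a 1-configuration function: take $\alpha(\sigma)$ optimal for $\sigma$ and use the triangle inequality for the weighted Hamming distance. For $t\ge2$, part (a) applied to $tf/2$ gives
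$$\pi(A)\,\pi(f\ge t)\le e^{-t^2/2}\,\mathbb E_\pi e^{-tf/2}\,\mathbb E_\pi e^{tf/2}\le\exp\Big(-\frac{t^2}4+10\Big(\frac t2\Big)^{3/2}\Big).$$
This implies (5). For $t<2$, (5) is trivial.

Integrating (5) gives (6). For $\kappa<\kappa'<1/4$, Jensen's inequality gives
$$\mathbb E_\pi e^{\kappa f^2}\le\big(C_{\kappa'}/\pi(A)\big)^{\kappa/\kappa'}.$$
This is at most $1/\pi(A)$ once $\pi(A)\le C_{\kappa'}^{-\kappa/(\kappa'-\kappa)}$.

For a fixed word $w$, the map $\sigma\mapsto w\circ\sigma$ sends $\pi$ to the uniform measure on the corresponding multislice. If $\widetilde A$ is the preimage of $A$, then
$$d_T(w\circ\sigma,A)\le d_T(\sigma,\widetilde A).\tag{15}$$
So all the bounds transfer to multislices.

**Proof of (c).** Fix $t>0$, $x>t/2$ and a large $\theta$. Let $\omega$ be a uniform word in $\{0,1\}^n$ with $s=\lfloor\sqrt{\theta n}\rfloor$ ones, and let $Y=\omega_1+\dots+\omega_s$. As $n\to\infty$, the hypergeometric variable $Y$ converges in law to a Poisson variable of mean $\theta$.

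Put $a=\lfloor\theta-x\sqrt\theta\rfloor$, $b=\lceil\theta+x\sqrt\theta\rceil$ and $A=\{Y\le a\}$. If $Y(\omega)\ge b$, place weight $b^{-1/2}$ on $b$ of the ones among the first $s$ coordinates. This shows that
$$d_T(\omega,A)\ge\frac{b-a}{\sqrt b},$$
and the right side tends to $2x>t$ as $\theta\to\infty$.

Pass to $S_n$ by (15). Let $n\to\infty$, then $\theta\to\infty$, then $x\downarrow t/2$. With $\mathcal N$ standard normal, the central limit theorem gives
$$\sup_{n,\ A\subseteq S_n}\pi(A)\,\pi\big(d_T(\cdot,A)\ge t\big)\ge\mathbb P(\mathcal N\ge t/2)^2=e^{-t^2/4-O(\log t)}\qquad(t\to\infty).$$
By Markov's inequality, (6) would bound the left side by $C_\kappa e^{-\kappa t^2}$. This is impossible for $\kappa>1/4$. ∎
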